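\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\title{Aggregation equations with fractional diffusion:\\
which steady flows prevent concentration?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
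Hopf and Rodrigo showed that a fast steady flow without non-constant eigenfunctions in $H^{\gamma/2}$ prevents blowup in aggregation equations with diffusion of order $\gamma$. We prove that the flow may have such eigenfunctions, provided that they obey a Faber--Krahn inequality which is subcritical for the mass. This holds in every dimension and for every $\gamma\le2$ for which some Lebesgue norm is subcritical. For the classical Keller--Segel model on $\T^2$ the condition is also necessary, within a class containing all non-zero real-analytic flows and all smooth flows with non-degenerate zeros. Such a flow prevents concentration if and only if it has no round vortex and no $H^1$ eigenfunction with non-zero eigenvalue. We also show that shear flows without plateaus prevent blowup in the fractional Keller--Segel model for every $\gamma\in(1,2]$, as conjectured by Niu, Shi and Wang for the Kolmogorov flow, and fail to do so for $\gamma<1$.
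\end{abstract}

\section{Introduction}

This paper asks which steady incompressible flows, when run fast enough, keep an aggregating density bounded. The model is
\begin{equation}\label{eq}
 \partial_t\rho+Au\cdot\nabla\rho=-\Lambda^\gamma\rho+\nabla\cdot(\rho\nabla K\ast\rho)\quad\text{in }(0,\infty)\times\T^d,\qquad\rho(0)=\rho_0,
\end{equation}
where $\T^d=\R^d/\Z^d$, $d\ge2$, $\Lambda=(-\Delta)^{1/2}$, the field $u=u(x)$ is smooth and divergence-free, and $A\ge0$ is its amplitude. We make two assumptions on the periodic kernel:
\begin{itemize}
 \item $K$ is smooth on $\T^d\setminus\{0\}$.
 \item For some $c_0>0$ and $0\le a<d-1$, the field $\nabla K(x)-c_0x/|x|^{2+a}$ extends smoothly across the origin.
\end{itemize}
The Green's function, $\Delta K=\delta_0-1$, has $a=d-2$. It gives the parabolic-elliptic Keller--Segel model, which is called classical when $\gamma=2$.

\paragraph{Mass and positivity.}
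Unless stated otherwise, $\rho_0$ is smooth and non-negative. The solution then stays non-negative, and its mass $\bar\rho=\int\rho$ is constant in time.

\paragraph{Scaling.}
The operator $\cL f=\nabla\cdot(\nabla K\ast f)$ has order
\[
 \beta=2+a-d<1 .
\]
At small scales the natural rescaling is $\rho\mapsto s^{\gamma-\beta}\rho(s^\gamma t,sx)$. Throughout we assume
\begin{equation}\label{range}
 \max\{\beta,0\}<\gamma\le2 .
\end{equation}
The $L^p$ norm is then subcritical exactly for $p>d/(\gamma-\beta)$, whereas for $\gamma\le\beta$ no Lebesgue norm is. The mass is never subcritical in the range~\eqref{range}. Our estimates will bound the growth rate of a fixed mass, spread over a set of small measure $\delta$, by a multiple of $\delta^{-\sigma}$, where
\begin{equation}\label{sigma}
 \sigma=\frac{\gamma}{\gamma-\beta}\quad\text{if }\beta\ge0,\qquad\sigma=1+\frac\beta d\quad\text{if }\beta<0 .
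\end{equation}
For the Keller--Segel kernel, $\beta=0$ and $\sigma=1$.

\paragraph{Background and results.}
Kiselev and Xu~\cite{KX} discovered that blowup in the classical Keller--Segel model with $d=2,3$ is prevented by fast flows which are relaxation enhancing in the sense of Constantin, Kiselev, Ryzhik and Zlato\v s~\cite{CKRZ}. Hopf and Rodrigo~\cite[Theorem~4.5]{HR} proved global existence for~\eqref{eq} with large $A$ when $\gamma>\max\{2+a-\frac d2,1\}$ and $u$ has no non-constant eigenfunction in $H^{\gamma/2}$. All $\gamma<2$ in~\eqref{range} were then reached by Shi and Wang~\cite{SW} for $\beta\le0$, and by Shi~\cite{Shi} for $\beta>0$, $d\ge3$.

None of these works weakens the condition of Hopf and Rodrigo on the flow. It is a restrictive condition: no mean-zero flow on $\T^2$ satisfies it, because the stream function is an eigenfunction. Beyond it, suppression is known for special families. These include shear flows with non-degenerate critical points (Bedrossian and He~\cite{BH}) and planar helical flows (Feng, Shi and Wang~\cite{FSW}). For fractional diffusion, Niu, Shi and Wang~\cite{NSW} treated the Kolmogorov flow with $\gamma\ge\frac32$ and conjectured that $\gamma>1$ suffices. Iyer, Xu and Zlato\v s~\cite{IXZ} treated flows with small dissipation time, including cellular flows whose cell size is adapted to the datum.

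Our first main result (Theorem~\ref{thm:main}) allows eigenfunctions, and only asks that it be costly to build a concentrated density from them. Let $\lambda_u(\delta)$ be the least Rayleigh quotient of $\Lambda^\gamma$ among functions which are generated by the $H^{\gamma/2}$ eigenfunctions of $u$ and live on a set of measure at most $\delta$ (Definition~\ref{def:FK}). We prove that
\begin{equation}\label{FK}\tag{FK}
 \lim_{\delta\to0}\delta^\sigma\lambda_u(\delta)=\infty
\end{equation}
implies global existence for large $A$, with bounds uniform in time and amplitude, in the whole range~\eqref{range}. The flows of~\cite{HR,SW,Shi} form the extreme case $\lambda_u=\infty$. The shear and helical flows above also satisfy~\eqref{FK}, and the conjecture of~\cite{NSW} follows.

Our second main result (Theorem~\ref{thm:2D}) shows that for the classical model on $\T^2$ condition~\eqref{FK} is necessary as well as sufficient, and turns it into a geometric criterion. It covers all non-zero real-analytic flows and all smooth flows with non-degenerate zeros. For example, if $j$ and $k$ are odd, the cellular flow
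\begin{equation}\label{cell}
 u(x)=(\sin^j2\pi x_2,\ \sin^k2\pi x_1)
\end{equation}
prevents concentration of arbitrary data if and only if $j\ne k$. We know of no earlier classification of this kind.

Two questions remain open here. We do not prove necessity of~\eqref{FK} for general $d$, $a$ and $\gamma$. Also, for two degenerate types of planar flow our counterexamples are only shown to become unbounded as $A\to\infty$, rather than to blow up at each fixed amplitude.

Several ideas are borrowed. Eigenfunctions and first integrals govern the large-amplitude limit in~\cite{CKRZ} and in the elliptic explosion problem of~\cite{BKNR}. Our averaging lemma adapts Wei's resolvent approach to enhanced dissipation~\cite{Wei}. A Nash inequality which improves near one-dimensional densities was used for buoyancy-driven flows by Hu, Kiselev and Yao~\cite{HKY} and by Kiselev and Sarsam~\cite{KS}, and~\eqref{transfer} below plays the same role. The concentration proofs start from the localised second moment argument of~\cite{KX,HR}.

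\paragraph{Notations.}
We write $\|\cdot\|_p$ for the $L^p$ norm, $\cD(f)=\|\Lambda^{\gamma/2}f\|_2^2$, and $|z|$ for the distance from $z\in\T^d$ to the origin. The flow map of $u$ is $\Phi_t$. Positive constants $c,C,\kappa$ may vary between lines and may depend on $d,\gamma,K,p$. The symbols $\lesssim$ and $\sim$ denote one-sided and two-sided bounds up to such constants. We fix $\alpha$ with $\max\{\beta,0\}<\alpha<\min\{\gamma,1\}$.

\paragraph{Outline.}
Section~\ref{sec:aux} collects properties of $\cL$ and $\cD$. Section~\ref{sec:apriori} gives a blowup criterion and estimates which do not depend on the flow. The main theorems are in Section~\ref{sec:prevention}. The necessity part of the planar classification is proved in Appendix~\ref{app:conc}, and Appendix~\ref{app:ex} treats shear and cellular flows.

\section{Auxiliary tools}\label{sec:aux}

Let $k=-\Delta K$ on $\T^d\setminus\{0\}$, so that $k(z)=c_0\beta|z|^{-d-\beta}+O(1)$.

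\begin{lemma}[Interaction operator]\label{l:L}
For Lipschitz $f$ and $0<r\le1$,
\begin{gather}
 \cL f(x)=\int(f(x)-f(x-z))k(z)\,dz,\label{Lrep}\\
 \|\nabla(\nabla K\ast f)\|_\infty\lesssim r^{1-\alpha}\|\nabla f\|_\infty+r^{-\alpha}\|f\|_\infty.\label{gradb}
\end{gather}
Convolution with $\nabla K$ is bounded from $H^s$ to $H^{s+1-\alpha}$. If $\beta\le0$, then $\cL f=c_1f-k\ast f$, with $c_1=0$ for $\beta<0$ and $c_1>0$ for $\beta=0$.
\end{lemma}
\begin{proof}
Integrate $\cL f(x)=\int\nabla K(z)\cdot\nabla_z(f(x)-f(x-z))\,dz$ by parts on $\{|z|>\eps\}$. The boundary term is $O(\eps^{1-\beta})$, which gives~\eqref{Lrep}. For $\beta\le0$ the divergence theorem evaluates $c_1=\int k$.

For~\eqref{gradb}, split $\nabla K\ast\partial_jf$ with a smooth cut-off at $|z|\sim r$, move the derivative onto the kernel in the outer part, and use $|\nabla K|+|z||\nabla^2K|\lesssim|z|^{1-d-\alpha}$. The choice $f=e^{2\pi\ii n\cdot x}$, $r=1/|n|$ in~\eqref{gradb} gives $|\widehat{\nabla K}(n)|\lesssim|n|^{\alpha-1}$.
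\end{proof}

For $\gamma<2$ there is an even kernel $J(z)\sim|z|^{-d-\gamma}$ on $\T^d$ such that
\begin{equation}\label{J}
 \Lambda^\gamma f(x)=\mathrm{p.v.}\!\int(f(x)-f(x-z))J(z)\,dz,\qquad\cD(f)=\frac12\iint|f(x)-f(x-z)|^2J(z)\,dz\,dx .
\end{equation}

\begin{lemma}[Dirichlet form]\label{l:D}
Let $g\in H^{\gamma/2}$ be real-valued.
\begin{enumerate}[(i)]
 \item For smooth $f\ge0$ and $\ell\ge2$ we have $\ell\int f^{\ell-1}\Lambda^\gamma f\ge2\cD(f^{\ell/2})$.
 \item If $\chi_j$ are non-decreasing Lipschitz functions with $\sum_j\chi_j'\le1$, then $\sum_j\cD(\chi_j(g))\le\cD(g)$.
 \item The function $\Gamma g(x)=\sup_{r>0}\big(r^{-d-\gamma}\int_{|z|<r}|g(x)-g(x-z)|^2dz\big)^{1/2}$ satisfies $\|\Gamma g\|_2^2\lesssim\cD(g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\gamma<2$ all three statements follow from~\eqref{J}. In (i) one uses
\[
 (s^{\ell-1}-t^{\ell-1})(s-t)\ge4(\ell-1)\ell^{-2}(s^{\ell/2}-t^{\ell/2})^2,\qquad s,t\ge0 .
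\]
For $\gamma=2$, (i) and (ii) follow from the chain rule. For (iii), let $\mathcal M$ be the Hardy--Littlewood maximal operator and fix $q\in(\frac{2d}{d+2},2)$. At almost every $x$, the mean of $g$ over $B_r(x)$ differs from $g(x)$ by at most $Cr\mathcal M|\nabla g|(x)$. Together with the Sobolev--Poincar\'e inequality this gives $\Gamma g\lesssim(\mathcal M|\nabla g|^q)^{1/q}$, and $\mathcal M$ is bounded on $L^{2/q}$.
\end{proof}

\section{\texorpdfstring{$L^p$}{Lp} a priori estimates}\label{sec:apriori}

\subsection{A blowup criterion}

Versions of the next result appear in~\cite{SW,Shi}. We give a proof for our class of kernels, using the nonlinear maximum principle of Constantin and Vicol~\cite{CV}.

\begin{theorem}[$L^\infty$ criterion]\label{thm:crit}
Problem~\eqref{eq} has a unique smooth solution on a maximal interval $[0,T^*)$, and it is non-negative. If $T^*<\infty$, then $\sup_{t<T^*}\|\rho(t)\|_\infty=\infty$.
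\end{theorem}
\begin{proof}
In this proof constants may depend on $Au$. With $v=Au-\nabla K\ast\rho$ the equation reads
\begin{equation}\label{nondiv}
 \partial_t\rho+v\cdot\nabla\rho+\Lambda^\gamma\rho=\rho\cL\rho .
\end{equation}
Let $s>\frac d2+1$ be an integer and $|\nu|\le s$. Apply $\partial^\nu$, test with $g=\partial^\nu\rho$, and use the standard estimate
\[
 \|\partial^\nu(fh)-f\partial^\nu h\|_2\lesssim\|\nabla f\|_\infty\|h\|_{H^{s-1}}+\|f\|_{H^s}\|h\|_\infty .
\]
By Lemma~\ref{l:L}, the transport term and the commutator $\partial^\nu(\rho\cL\rho)-\rho\cL g$ contribute at most $C(1+\|\rho\|_{W^{1,\infty}})\|\rho\|_{H^s}^2$. The remaining term obeys
\[
 \Big|\int\rho g\,\cL g\Big|\lesssim\|\rho\|_{W^{1,\infty}}\|g\|_{H^{\alpha/2}}^2 ,
\]
and since $\alpha<\gamma$ it is absorbed by $\cD(g)$ after interpolation. Hence
\[
 \frac d{dt}\|\rho\|_{H^s}^2\le C(\|\rho\|_{W^{1,\infty}})\|\rho\|_{H^s}^2 .
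\]
Galerkin approximation now yields a smooth solution, which persists while $\|\rho\|_{W^{1,\infty}}$ is bounded. The same estimate in $L^2$ for a difference gives uniqueness. Non-negativity follows from the maximum principle for~\eqref{nondiv}, viewed as a linear equation with bounded coefficient $\cL\rho$.

Suppose that $\rho\le m$ on a bounded interval $[0,T^*)$. It remains to bound $G(t)=\|\nabla\rho(t)\|_\infty$, and constants may now depend on $m$. If $\gamma=2$, Duhamel's formula gives $G(t)\le G(0)+C\int_0^t(t-t')^{-1/2}(1+G(t'))\,dt'$, so $G$ is bounded.

Let $\gamma<2$ and let $G$ be large. Choose a unit vector $e$ and a point $x_0$ at which $g=\partial_e\rho$ equals $G$. At $x_0$,
\[
 \partial_tg=-\partial_ev\cdot\nabla\rho+g\cL\rho+(\rho\cL g-\Lambda^\gamma g).
\]
The first two terms are at most $CG^{1+\alpha}$, by~\eqref{gradb} with $r=1/G$. Since $m|k|\le\frac12J+C$, formulae~\eqref{Lrep} and~\eqref{J} bound the last term by
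\[
 CG-\frac12\int(G-g(x_0-z))J(z)\,dz,
\]
where the integrand is non-negative. The average of $g$ against a smooth bump of radius $r$ is at most $Cm/r$, which equals $G/2$ for a suitable $r\sim1/G$. The integral is therefore at least $cr^{-\gamma}G$. Thus $G'\le CG^{1+\alpha}-cG^{1+\gamma}$ at almost every time at which $G$ is large, and $G$ is bounded.
\end{proof}

\subsection{Local control}

The constants in this subsection are independent of $A$ and $u$. We write $Y_\ell(t)=\int\rho(t)^\ell$ and fix
\begin{equation}\label{p}
 p\ge2,\qquad p>\frac d{\gamma-\beta}.
\end{equation}

\begin{lemma}[Energy inequality]\label{l:energy}
Let $V=1+\rho^\sigma$ if $\beta\ge0$, and $V=|\cdot|^{-d-\beta}\ast\rho$ if $\beta<0$. For all $\ell\ge2$,
\begin{equation}\label{energy}
 Y_\ell'+\cD(\rho^{\ell/2})\le C\ell^\kappa\int V\rho^\ell .
\end{equation}
Moreover, if $\bar\rho\le M$, then
\begin{equation}\label{energyM}
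 Y_p'+\cD(\rho^{p/2})\le C_1(M)\Big(1+\int\rho^{p+\sigma}\Big).
\end{equation}
\end{lemma}
\begin{proof}
Put $g=\rho^{\ell/2}$. Incompressibility and Lemma~\ref{l:D}(i) give
\[
 Y_\ell'+2\cD(g)\le(\ell-1)\int\rho^\ell\cL\rho .
\]
If $\beta<0$, then $\cL\rho\lesssim V$. If $\beta\ge0$, the bounded part of $k$ contributes at most $C\int\rho^{\ell+1}$ to the integral, which settles the case $\beta=0$.

Let $\beta>0$. For $s>t\ge0$ we have $(s^\ell-t^\ell)(s-t)\le2s(s^{\ell/2}-t^{\ell/2})^2$. After symmetrisation, the singular part of $k$ therefore contributes at most
\[
 C\iint_{\rho(x)>\rho(x')}\rho(x)\frac{(g(x)-g(x'))^2}{|x-x'|^{d+\beta}}\,dx'dx\le C\int\rho\,\big(r^{\gamma-\beta}(\Gamma g)^2+r^{-\beta}g^2\big)\,dx .
\]
Here we split at an arbitrary radius $|x-x'|=r(x)$ and summed over dyadic shells inside it. With $r=(\eta/\rho(x))^{1/(\gamma-\beta)}$, Lemma~\ref{l:D}(iii) bounds the right side by $C\eta\cD(g)+C\eta^{1-\sigma}\int\rho^{\ell+\sigma}$. Taking $\eta=c/\ell$ proves~\eqref{energy}.

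For $\beta\ge0$, estimate~\eqref{energyM} is immediate. For $\beta<0$, the Hardy--Littlewood--Sobolev inequality with $\frac1q=1-\sigma+\frac\sigma{p+\sigma}$, followed by interpolation, gives
\[
 \int V\rho^p\lesssim\|\rho\|_{p+\sigma}^p\|\rho\|_q\le M^{1-\sigma}\|\rho\|_{p+\sigma}^{p+\sigma}.\qedhere
\]
\end{proof}

\begin{lemma}[Local control]\label{l:local}
Suppose that $\|\rho(t)\|_p\le B$ on $[0,T]$. Then on this interval $Y_p'\le C(B)$ and $\|\rho(t)\|_\infty\le C(B,\|\rho_0\|_\infty)$. For $0<\tau\le1$ we also have $\|\rho(t)\|_\infty\le C(B,\tau)$ on $[\tau,T]$. The constants do not depend on $T$.
\end{lemma}
\begin{proof}
We use Moser iteration. By~\eqref{p} there is a finite $q>d/\gamma$ with $\|V\|_q\le C(B)$. Indeed, take $q=p/\sigma$ if $\beta\ge0$. If $\beta<0$, use Young's inequality and $\frac1p+\frac\beta d<\frac\gamma d$. The exponent $2q'=2q/(q-1)$ lies below the Sobolev exponent of $H^{\gamma/2}$, so
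\[
 \|g\|_{2q'}^2\le\eps\cD(g)+C\eps^{-\kappa}\|g\|_1^2\qquad(0<\eps\le1).
\]
Hence~\eqref{energy} yields, for all $\ell\ge2$ and $N\ge1$,
\begin{equation}\label{moser}
 Y_\ell'+NY_\ell\le C(B)(\ell N)^\kappa Y_{\ell/2}^2 .
\end{equation}
The case $\ell=p$, $N=1$ is the first claim.

Let $\ell_j=2^jp$. With $N=1$ we get $\sup Y_{\ell_j}\le\max\{\|\rho_0\|_\infty^{\ell_j},C(B)\ell_j^\kappa\sup Y_{\ell_{j-1}}^2\}$. Taking roots and iterating proves the second claim, because $\sum_j\ell_j^{-1}\log\ell_j<\infty$.

For $0<t-t'\le1$ take $N=(\kappa+1)/(t-t')$ in~\eqref{moser}, multiply by $(t-t')^{\kappa+1}$ and integrate. This gives $Y_\ell(t)\le C(B)\ell^\kappa(t-t')^{-\kappa}\sup_{[t',t]}Y_{\ell/2}^2$. Iterating with $\ell=\ell_j$ and time lags $2^{-j}\tau$ proves the third claim.
\end{proof}

\section{Prevention of concentration}\label{sec:prevention}

An \emph{eigenfunction} of $u$ is a non-zero complex function $\psi$ with $u\cdot\nabla\psi=\ii\omega\psi$ in distributions, for some $\omega\in\R$. If $\omega=0$ it is a \emph{first integral}.

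\begin{definition}\label{def:FK}
Let $\cA$ be the $\sigma$-algebra generated by the null sets and the eigenfunctions of $u$ that belong to $H^{\gamma/2}$. Let $\Pi$ be the conditional expectation with respect to $\cA$. With the convention $\inf\emptyset=\infty$, put
\[
 \lambda_u(\delta)=\inf\Big\{\frac{\cD(f)}{\|f\|_2^2}:\ 0\ne f\in H^{\gamma/2}\text{ is real and $\cA$-measurable},\ |\{f\ne0\}|\le\delta\Big\}.
\]
\end{definition}

\begin{definition}
The flow $u$ \emph{prevents concentration} if for every smooth $\rho_0\ge0$ there is $A_0$ such that the solutions $\rho^A$ of~\eqref{eq} with $A\ge A_0$ are global and $\sup_{A\ge A_0}\sup_{t\ge0}\|\rho^A(t)\|_\infty<\infty$.
\end{definition}

\begin{remarks*}
(i) If $u$ is $\gamma$-relaxation enhancing as in~\cite{HR}, then $\cA$ is trivial and $\lambda_u(\delta)=\infty$ for $\delta<1$.

(ii) If $u=0$, then $\lambda_u(\delta)\sim\delta^{-\gamma/d}$ for small $\delta$, and~\eqref{FK} becomes $\gamma>2+a$. So~\eqref{FK} expresses that the mass is subcritical once densities are restricted to be $\cA$-measurable.
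\end{remarks*}

The flow enters the proof only through the following statement, which holds for every $u$.

\begin{lemma}[Averaging]\label{l:avg}
For all $m,\eps>0$ there is $A_1$ with the following property. If $A\ge A_1$ and $\rho$ solves~\eqref{eq} with $0\le\rho\le m$ on an interval $I$ of length at most $1$, then $\int_I\|\rho-\Pi\rho\|_2^2\,dt\le\eps$.
\end{lemma}
\begin{proof}
We claim that for every $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{resolvent}
 \|f-\Pi f\|_2\le\eta\|f\|_{H^{\gamma/2}}+C_\eta\|\ii\omega f+u\cdot\nabla f\|_{H^{-2}}\qquad\text{for all }f\in H^{\gamma/2},\ \omega\in\R .
\end{equation}
Otherwise there are $f_n,\omega_n$ with $\|f_n-\Pi f_n\|_2=1$, $\|f_n\|_{H^{\gamma/2}}\le1/\eta$ and $\ii\omega_nf_n+u\cdot\nabla f_n\to0$ in $H^{-2}$. A subsequence converges in $L^2$ to some $f\in H^{\gamma/2}$ with $f\ne\Pi f$. Since $u\cdot\nabla f_n$ is bounded in $H^{-2}$ and $f\ne0$, the $\omega_n$ are bounded. Hence $f$ is an eigenfunction, so $f=\Pi f$, a contradiction.

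Choose $\chi\in C_c^\infty(I)$ with $0\le\chi\le1$ and $|\chi'|\le C(m,\eps)$, equal to $1$ outside a subset of $I$ of measure at most $\eps/(2m^2)$. Then $w=\chi\rho$ satisfies $\partial_tw+Au\cdot\nabla w=F$, where
\[
 F=\chi'\rho-\chi\Lambda^\gamma\rho+\chi\nabla\cdot(\rho\nabla K\ast\rho),\qquad\|F\|_{L^2H^{-2}}\le C(m,\eps).
\]
Also $\|w\|_{L^2H^{\gamma/2}}\le C(m)$, by~\eqref{energy} with $\ell=2$. Take the Fourier transform in time and apply~\eqref{resolvent} at frequency $\xi$ with $\omega=\xi/A$. By Plancherel's theorem,
\[
 \|w-\Pi w\|_{L^2L^2}\le\eta\,C(m)+A^{-1}C_\eta C(m,\eps).
\]
This is below $\sqrt{\eps/2}$ if $\eta$ is small and then $A$ is large. The times at which $\chi\ne1$ contribute at most $\eps/2$.
\end{proof}

We can now state the first main result.

\begin{theorem}[Prevention of concentration]\label{thm:main}
Assume~\eqref{range}, let $p$ satisfy~\eqref{p}, and let $u$ satisfy~\eqref{FK}. For every $M>0$ there is $R\ge1$, and for every $B\ge R$ there is $A_0$, such that the following holds. If $A\ge A_0$ and $\rho_0\ge0$ is smooth with $\bar\rho\le M$ and $\|\rho_0\|_p\le B$, then the solution of~\eqref{eq} is global and smooth, and
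\[
 \|\rho(t)\|_p\le2B\qquad\text{for all }t\ge0 .
\]
Moreover, $u$ prevents concentration.
\end{theorem}

The idea is as follows. For $\cA$-measurable densities, \eqref{FK} lets diffusion dominate the right side of~\eqref{energyM}. By compactness this survives for bounded densities close to $\cA$-measurable ones, and by Lemma~\ref{l:avg} the solution is such a density most of the time. No comparison with a linear evolution is needed.

\begin{proof}
\textbf{Step 1: measurable densities.} For every $\eps>0$ there is $C_\eps=C_\eps(M)$ such that
\begin{equation}\label{GN}
 \int f^{p+\sigma}\le\eps\cD(f^{p/2})+C_\eps
\end{equation}
whenever $f\ge0$ is $\cA$-measurable, $\int f\le M$ and $g=f^{p/2}\in H^{\gamma/2}$.

We use the truncation method of~\cite{BCLS}. Let $g_j=\min\{(g-2^{jp/2})_+,\,2^{(j+1)p/2}-2^{jp/2}\}$. This function is $\cA$-measurable, vanishes outside a set of measure $M2^{-j}$, and is at least $2^{jp/2}$ where $f\ge2^{j+1}$. Given $N$, condition~\eqref{FK} provides $j_0$ such that $\lambda_u(M2^{-j})\ge N2^{j\sigma}$ for $j\ge j_0$. For these $j$,
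\[
 \cD(g_j)\ge N2^{j(p+\sigma)}|\{f\ge2^{j+1}\}| .
\]
Summing and using Lemma~\ref{l:D}(ii), we get $\int_{\{f\ge2^{j_0+1}\}}f^{p+\sigma}\le4^{p+\sigma}N^{-1}\cD(g)$. This proves~\eqref{GN}.

\medskip\noindent
\textbf{Step 2: nearly measurable densities.} For every $m$ there is $C_{\eps,m}$ such that
\begin{equation}\label{transfer}
 \int f^{p+\sigma}\le\eps\cD(f^{p/2})+C_\eps+1+C_{\eps,m}\|f-\Pi f\|_2
\end{equation}
whenever $0\le f\le m$, $\int f\le M$ and $f^{p/2}\in H^{\gamma/2}$.

If not, there are $f_n$ violating~\eqref{transfer} with $C_{\eps,m}=n$. The left side is at most $m^{p+\sigma}$, so $\cD(f_n^{p/2})$ is bounded and $\|f_n-\Pi f_n\|_2\to0$. By Rellich's theorem a subsequence converges almost everywhere and boundedly to an $\cA$-measurable $f$. By lower semicontinuity of $\cD$, this $f$ violates~\eqref{GN}.

\medskip\noindent
\textbf{Step 3: the global bound.} Take $\eps=1/(C_1(M)+1)$ and combine~\eqref{transfer} with~\eqref{energyM}. At any time at which $\rho\le m$,
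\[
 Y_p'\le C_2(M)-\int\rho^{p+\sigma}+C_3(M,m)\|\rho-\Pi\rho\|_2 .
\]
It is essential that $C_2$ does not depend on $m$. Define $R$ by $R^{p+\sigma}=C_2+1$. By Jensen's inequality,
\begin{equation}\label{decrease}
 Y_p'\le-1+C_3\|\rho-\Pi\rho\|_2\qquad\text{whenever }\rho\le m\text{ and }Y_p\ge R^p .
\end{equation}

Let $B\ge R$, and suppose that $Y_p$ reaches $B^p+1$ for the first time at $T<T^*$. On $[0,T]$ we have $\|\rho\|_p\le2B$, so Lemma~\ref{l:local} gives $Y_p'\le C_*$ for some $C_*=C_*(B)\ge1$. Put $\tau=1/(2C_*)$. Then $T\ge2\tau$, and $Y_p\ge B^p$ on $I=[T-\tau,T]$. The same lemma gives $\rho\le m$ on $I$, with $m$ depending only on $B$. Integrating~\eqref{decrease},
\[
 0\le Y_p(T)-Y_p(T-\tau)\le-\tau+C_3\Big(\tau\int_I\|\rho-\Pi\rho\|_2^2\,dt\Big)^{1/2}.
\]
By Lemma~\ref{l:avg} the right side is negative once $A\ge A_0(M,B)$, a contradiction.

Thus $\|\rho\|_p\le2B$ on $[0,T^*)$. Lemma~\ref{l:local} bounds $\|\rho\|_\infty$ independently of $t$ and $A$, and Theorem~\ref{thm:crit} gives $T^*=\infty$.
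\end{proof}

\begin{remarks*}
(i) The threshold $A_0$ sees the datum only through $M$ and $B$. The theorem therefore extends to $L^p$ data whenever there is a local solution which is continuous in $L^p$ and smooth for $t>0$: one restarts it at a small positive time. The choice $p=2$ is admissible exactly when $\gamma>2+a-\frac d2$. So for non-negative data and $\gamma\le2$, Theorem~\ref{thm:main} contains~\cite[Theorem~4.5]{HR}.

(ii) Shear flows without plateaus satisfy $\lambda_u(\delta)\gtrsim\delta^{-\gamma}$; see Appendix~\ref{app:ex}.
\end{remarks*}

We turn to the converse for the classical planar model. Let $d=2$, $a=0$ and $\gamma=2$, so that $\sigma=1$. Write $u=\nabla^\perp H=(-\partial_2H,\partial_1H)$, where $H:\R^2\to\R$ is the sum of a linear and a periodic function.

\begin{definition}
The flow $u$ has \emph{finite type} if it vanishes to infinite order nowhere and its zero set has finitely many connected components. A point $x_*$ is a \emph{round vortex} if the first non-zero homogeneous Taylor polynomial of $H-H(x_*)$ at $x_*$ vanishes only at the origin. It is a \emph{non-degenerate centre} if this polynomial is, in addition, quadratic.
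\end{definition}

Smooth fields with non-degenerate zeros have finite type. So do all non-zero real-analytic fields, because a compact analytic set has finitely many components~\cite{BM}. The zero set of a field of finite type lies in countably many curves, and so has measure zero.

Near a point where $u\ne0$ there are smooth area-preserving coordinates $(h,s)$ in which $h=H$ and $u=\partial_s$. In such a \emph{flow box} an $H^1$ eigenfunction has the form $e^{\ii\omega s}\psi_0(h)$ with $\psi_0\in H^1$. In particular it is continuous on $\{u\ne0\}$.

\begin{theorem}[Classification of planar flows]\label{thm:2D}
Let $d=2$, $a=0$, $\gamma=2$, and let $u$ have finite type. The following are equivalent.
\begin{enumerate}[(a)]
 \item $u$ prevents concentration.
 \item $\delta\lambda_u(\delta)\to\infty$ as $\delta\to0$.
 \item $u$ has no round vortex, and every $H^1$ eigenfunction of $u$ is a first integral.
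\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} gives (b)$\Rightarrow$(a), and Proposition~\ref{prop:conc} below gives (a)$\Rightarrow$(c). For (c)$\Rightarrow$(b), suppose that all $H^1$ eigenfunctions are first integrals and that (b) fails. We will find a round vortex by rescaling.

\medskip\noindent
\textbf{Step 1: a limiting first integral.} All $\cA$-measurable functions are invariant under the flow. So there are $\delta_n\to0$ and real first integrals $f_n\in H^1$ with
\[
 |\{f_n\ne0\}|\le\delta_n,\qquad\|\nabla f_n\|_2^2\le C\delta_n^{-1}\|f_n\|_2^2 .
\]
Let $1/r_n=\lfloor\delta_n^{-1/2}\rfloor$ and normalise $\|f_n\|_2=r_n$. On the torus of side $1/r_n$, the function $g_n(y)=f_n(r_ny)$ has $\|g_n\|_2=1$ and $\|\nabla g_n\|_2\le C$, and it vanishes outside a set of measure $1$. Ladyzhenskaya's inequality on the unit squares $S$ of this torus gives
\[
 1\le\|g_n\|_4^4\lesssim\sup_S\|g_n\|_{L^2(S)}^2\sum_S\|g_n\|_{H^1(S)}^2\lesssim\sup_S\|g_n\|_{L^2(S)}^2 .
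\]
Hence, for suitable centres $x_n$, a subsequence of $f_n(x_n+r_n\,\cdot)$ converges weakly in $H^1_{\rm loc}$ to a non-zero $g\in H^1(\R^2)$.

By finite type and compactness there is $N$ such that $\max_{1\le|\nu|\le N}|\partial^\nu H|\ge c$ everywhere. Put
\[
 b_n=\max_{1\le|\nu|\le N}r_n^{|\nu|}|\partial^\nu H(x_n)|\ge cr_n^N,\qquad H_n(y)=\frac{H(x_n+r_ny)-H(x_n)}{b_n}.
\]
By Taylor's theorem a subsequence of $H_n$ converges in $C^1_{\rm loc}$ to a non-constant polynomial $Q$. In the limit, $\nabla^\perp Q\cdot\nabla g=0$.

\medskip\noindent
\textbf{Step 2: a closed streamline.} On $\{\nabla Q\ne0\}$ the function $g$ is continuous and constant along level curves of $Q$. By Sard's theorem there is $y_0$ such that $g(y_0)\ne0$ and $Q(y_0)$ is a regular value. Let $\mathcal C$ be the component through $y_0$ of that level set. If $\mathcal C$ were unbounded, it would meet every large circle. The Sobolev inequality on circles would then give
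\[
 g(y_0)^2\lesssim\int_{|y|=r}(g^2+|\nabla g|^2)\qquad\text{for almost every large }r,
\]
which contradicts $g\in H^1(\R^2)$. So $\mathcal C$ is a closed curve.

\medskip\noindent
\textbf{Step 3: the vortex.} For large $n$, the function $H_n$ has a closed level curve near $\mathcal C$ on which $\nabla H_n\ne0$. This curve encloses a critical point, and hence a whole component of the zero set of $u$, of diameter $O(r_n)$ in the original variables. There are finitely many components. Along a subsequence this component is therefore a fixed point $x_*$, and $(x_n-x_*)/r_n\to y_*$.

Let $P$, of degree $j$, be the first non-zero homogeneous Taylor polynomial of $H-H(x_*)$ at $x_*$. Then $r_n^{-j}(H(x_n+r_ny)-H(x_*))\to P(y+y_*)$. Comparing with $H_n\to Q$, we see that $Q$ is a non-zero multiple of $P(\cdot+y_*)$ plus a constant. So some level set $\{P=h\}$ has a closed curve as a component. Since $\{P=0\}$ is a cone, $h\ne0$. In polar coordinates $\{P=h\}$ is the graph $r=(h/P(\cos\vartheta,\sin\vartheta))^{1/j}$ over the directions in which $P/h>0$. It has a compact component only if this holds in every direction. Thus $x_*$ is a round vortex.
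\end{proof}

\appendix
\section{Concentration in the presence of advection}\label{app:conc}

In this appendix $d=2$, $a=0$, $\gamma=2$, and $u$ has finite type. Constants may depend on $u$, but they are independent of $A$ and of the datum unless indicated.

\begin{proposition}\label{prop:conc}
If condition (c) of Theorem~\ref{thm:2D} fails, then there is a smooth $\rho_0\ge0$ such that
\begin{equation}\label{conc}
 \lim_{A\to\infty}\ \sup_{t<\min\{1,T^*(A)\}}\|\rho^A(t)\|_\infty=\infty .
\end{equation}
If $u$ has a non-degenerate centre, or if $\Phi_T$ is the identity on a non-empty open set for some $T>0$, then $\rho_0$ can be chosen so that $T^*(A)\le1$ for every $A$.
\end{proposition}

We need three lemmata. The first describes flows with a non-zero eigenvalue.

\begin{lemma}\label{l:struct}
Suppose that $u$ has an eigenfunction $\psi\in H^1$ with $\omega\ne0$. Then one of the following holds.
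\begin{enumerate}[(i)]
 \item For some $T>0$, $\Phi_T$ is the identity on a non-empty open set.
 \item The field $u$ has no zeros, and $\bar u=\int u$ has rationally independent components. There is an area-preserving homeomorphism $\Theta$ of $\T^2$ with $\Theta\circ\Phi_t=\Theta+t\bar u$. The lifts of $\Theta$ and of $\Xi=\Theta^{-1}$ differ from the identity by periodic $H^1$ maps, and $\det D\Xi=1$ almost everywhere.
\end{enumerate}
\end{lemma}
\begin{proof}
On $\{u\ne0\}$ we have $\psi\circ\Phi_t=e^{\ii\omega t}\psi$ pointwise. Suppose that $\psi\ne0$ on a non-stationary periodic orbit. The return map to a transversal preserves $H$, so it is the identity, and nearby orbits are periodic. Their periods vary continuously and lie in $2\pi\Z/\omega$. They are therefore constant, which is (i).

Suppose instead that $\psi$ vanishes on all such orbits. In a flow box, $|\psi|=|\psi_0(h)|$. Almost every point is recurrent and lies on a level $h$ at which $|\psi_0|$ is differentiable. If the point is periodic, $|\psi_0|$ has a minimum at $h$. If not, its orbit crosses the box at levels $h_n\to h$ with $h_n\ne h$ and $|\psi_0(h_n)|=|\psi_0(h)|$. In both cases the derivative vanishes. Thus $\nabla|\psi|=0$ almost everywhere, and we may assume $|\psi|\equiv1$. Now $|\omega|\le|u||\nabla\psi|$ gives $1/|u|\in L^2(\T^2)$. As $u$ is Lipschitz, it has no zeros. It has no periodic orbits either.

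Write $\psi=e^{\ii\omega\theta}$, where $\theta:\R^2\to\R$ is continuous and the sum of a linear and a periodic function. Then $u\cdot\nabla\theta=1$. In a flow box, $X=(H,\theta)$ has the form $(h,s)\mapsto(h,s+\theta_0(h))$ with $\theta_0\in H^1$. So $X$ is an area-preserving local homeomorphism with Jacobian $1$ and with local inverses in $H^1$.

Let $L$, with rows $L_1,L_2$, be the linear part of $X$. Then $\bar u=L_1^\perp$, and integrating $u\cdot\nabla\theta=1$ gives $\bar u\cdot L_2=1$. Hence $\det L=1$ and $L\bar u=(0,1)$. The map $\Theta=L^{-1}X$ is the identity plus a periodic map. As a proper local homeomorphism of $\R^2$ it is a homeomorphism, and it descends to $\T^2$. Finally $\Theta\circ\Phi_t=\Theta+t\bar u$, and the absence of periodic orbits gives the rational independence.
\end{proof}

\begin{lemma}\label{l:ode}
Given $c>0$ and $C\ge1$, there are $\eps_0,M_0>0$ such that for $M\ge M_0$ no continuous $I:[0,1]\to[0,\infty)$ satisfies both $I(0)\le\eps_0M$ and
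\begin{equation}\label{virial}
 I(t)\le I(0)+1+\int_0^t\big(CM-cM^2+CMI(t')\big)\,dt'\qquad(0\le t\le1).
\end{equation}
\end{lemma}
\begin{proof}
Put $I_*=cM/C-1$ and $\eps_0=c/(4C)$. For large $M$ we have $I(0)+1\le I_*/2$. Gronwall's inequality gives $I(1)\le I_*(1-\frac12e^{CM})<0$.
\end{proof}

\begin{lemma}\label{l:sym}
Let the vector field $W$ on $\T^2$ be bounded outside every neighbourhood of $0$. Near $0$ let $W=W_0+O(1)$, where $W_0$ is odd and $|W_0(z)|\lesssim1/|z|$. Let $\phi\ge0$ be smooth with a single zero $x_0$, and suppose that $(\nabla\phi(x)-\nabla\phi(y))\cdot W_0(x-y)$ has a positive lower bound for $x\ne y$ near $x_0$. Then there are $c,C>0$ such that every bounded $f\ge0$ of mass $M$ satisfies
\[
 \int f\,\nabla\phi\cdot W\ast f\ge cM^2-CM\int f\phi .
\]
\end{lemma}
\begin{proof}
The kernel $\nabla\phi(x)\cdot W(x-y)+\nabla\phi(y)\cdot W(y-x)$ is bounded. Since $\nabla\phi(x_0)=0$, it is at least $2c>0$ when both points are close to $x_0$. For all other pairs, $\phi(x)+\phi(y)$ is bounded below. So the kernel is at least $2c-C(\phi(x)+\phi(y))$ everywhere. Integrate against $\frac12f(x)f(y)$.
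\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
By Lemma~\ref{l:struct} it suffices to treat three cases. In each we derive~\eqref{virial} for a moment $I$ with $I(0)=\int\rho_0\phi$, where $\phi\ge0$ is continuous and has a zero. The constants depend only on $u$, $K$ and $\phi$. We take $\rho_0$ of mass $M\ge M_0$, supported in $\{\phi<\eps_0\}$, so that Lemma~\ref{l:ode} gives a contradiction.

In Cases II and III we assume that~\eqref{conc} fails. By Theorem~\ref{thm:crit}, along a sequence $A\to\infty$ the solutions then exist on $[0,1]$ and are bounded by some $m$.

For a small $s_0>0$, let $\chi$ be smooth with $\chi(s)=s$ on $[0,s_0]$, $0\le\chi'\le1$, and $\chi'=0$ on $[2s_0,\infty)$.

\medskip\noindent
\textbf{Case I: a non-degenerate centre, or alternative (i).}
Near a non-degenerate centre $x_*$, put $\phi=\chi(|H-H(x_*)|)$ and extend it by a constant. This is a smooth first integral. In alternative (i), choose a smooth $\phi\ge0$ with a single non-degenerate zero, constant outside a compact subset of the open set on which $\Phi_T$ is the identity.

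In both situations $\phi\circ\Phi_{-t}$ is periodic in $t$. These functions form a compact family in $C^3$, and each has a single zero with positive definite Hessian. So Lemma~\ref{l:sym} applies to them with uniform constants, for $W=\nabla K$ and $W_0=c_0z/|z|^2$. With $\phi_t=\phi\circ\Phi_{-At}$ and $I=\int\rho\phi_t$, the advection term cancels, and
\[
 I'=\int\rho\Delta\phi_t-\int\rho\,\nabla\phi_t\cdot\nabla K\ast\rho\le CM-cM^2+CMI .
\]
Hence no smooth solution exists on $[0,1]$, whatever the value of $A$.

\medskip\noindent
\textbf{Case II: a round vortex, with all $H^1$ eigenfunctions first integrals.}
Place the vortex at $0$, let $j$ be the degree of the leading Taylor polynomial, and put $q=|H-H(0)|^{2/j}$. By homogeneity and Euler's identity, for small $x\ne0$,
\[
 q\sim|x|^2,\qquad x\cdot\nabla q\sim|x|^2,\qquad|\nabla q|\sim|x|,\qquad|\nabla^2q|\lesssim1 .
\]
So for $0<s\le2s_0$ the local level set $\{q=s\}$ is a single star-shaped closed orbit of length $\sim\sqrt s$. The area $S(s)=|\{q<s\}|$ satisfies $S'\sim1$. The function $\phi=\chi(q)$, extended by a constant, is a $C^{1,1}$ first integral. Let $I=\int\rho\phi$.

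The level sets need not be convex, so Lemma~\ref{l:sym} is unavailable, and we use averaging instead. The function $f=\Pi\rho(t)$ has mass $M$ and satisfies $0\le f\le m$. Since $\phi$ is $\cA$-measurable, $\int f\phi=I$. Since $f$ is invariant, $f=\tilde f(q)$ on $\{q<2s_0\}$. Put $\mu(s)=\int_{\{q<s\}}f$, so that $\mu'=\tilde fS'\sim\tilde f$. The coarea formula, the divergence theorem and $\cL f\ge c_1f-CM$ give
\begin{align*}
 \int f\,\nabla\phi\cdot\nabla K\ast f&=\int_0^{2s_0}\chi'(s)\tilde f(s)\Big(\int_{\{q<s\}}\cL f\Big)ds\\
 &\ge c\int_0^{s_0}\mu'\mu\,ds-CM\int_0^{2s_0}s\,\mu'(s)\,ds\ \ge\ \frac c2\mu(s_0)^2-CMI .
\end{align*}
Moreover $M-\mu(s_0)\le I/s_0$, so $\mu(s_0)^2\ge M^2-2MI/s_0$. Replacing $\rho$ by $f$ in the quadratic term of $I'$ costs at most $Cm\|\rho-f\|_2$. Therefore
\[
 I'\le CM-cM^2+CMI+Cm\|\rho-\Pi\rho\|_2 .
\]
By Lemma~\ref{l:avg}, the last term has integral at most $1$ over $[0,1]$ for large $A$. This is~\eqref{virial}.

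\medskip\noindent
\textbf{Case III: alternative (ii).}
The conjugacy may be no smoother than $H^1$, so we first pass to an averaged equation.

\smallskip\noindent
\emph{The limit $A\to\infty$.} For $z\in\T^2$ let $U_zf=f(\Theta(\cdot)-z)$, and define $f^A$ by $\rho^A(t)=U_{At\bar u}f^A(t)$. For smooth $F$, the function $U_{At\bar u}F\in H^1$ is transported by $Au$. Hence
\begin{equation}\label{weak}
 \frac d{dt}\int f^AF=-\int\nabla\rho^A\cdot\nabla U_{At\bar u}F-\mathcal N(At\bar u,f^A),
\end{equation}
where $\mathcal N(z,f)=\int U_zf\ \nabla U_zF\cdot\nabla K\ast U_zf$.

By~\eqref{energy}, $\rho^A$ is bounded in $L^2(0,1;H^1)$. So each Fourier coefficient of $f^A$ is bounded in $H^1(0,1)$. The functions $e_n=e^{2\pi\ii n\cdot\Theta}\in H^1$, $n\in\Z^2$, form an orthonormal basis of $L^2$, and
\[
 \langle\rho^A,e_n\rangle=e^{-2\pi\ii At\,n\cdot\bar u}\,\widehat{f^A}(n).
\]
As $H^1$ embeds compactly in $L^2$, we have $\sum_{|n|>N}|\langle\rho^A,e_n\rangle|^2\le\eps_N\|\rho^A\|_{H^1}^2$ with $\eps_N\to0$. Along a subsequence, therefore, $f^A\to f$ in $L^2((0,1)\times\T^2)$, and each Fourier coefficient converges uniformly in time. The limit is weakly continuous in time, has mass $M$, and satisfies $0\le f\le m$ and $f(0)=\rho_0\circ\Xi$.

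Take $F(y)=e^{-2\pi\ii n\cdot y}$. Since $(n-n')\cdot\bar u\ne0$ for $n'\ne n$, testing against each $e_{n'}$ shows that
\[
 e^{2\pi\ii At\,n\cdot\bar u}\rho^A\rightharpoonup\hat f(t,n)\,e_n
\]
weakly in $L^2L^2$, and hence weakly in $L^2H^1$. The linear term in~\eqref{weak} thus converges weakly in time to
\[
 -\|\nabla e_n\|_2^2\,\hat f(t,n)=\int f\,\nabla\cdot(\Sigma\nabla F),\qquad\Sigma=\int D\Theta\,D\Theta^{T}.
\]
Next, $\mathcal N(z,f)$ is continuous in $z$. It is Lipschitz in $f\in L^2$ on $\{0\le f\le m\}$, uniformly in $z$. Approximate $f$ by step functions in time and use the equidistribution of $t\bar u$. This shows that $\mathcal N(At\bar u,f^A)$ converges weakly in time to $\int_{\T^2}\mathcal N(z,f)\,dz$. By a change of variables, this average equals $\int f\,\nabla F\cdot W\ast f$, where
\[
 W(\zeta)=\int_{\T^2}E(\xi)\nabla K(w_\zeta(\xi))\,d\xi,\qquad w_\zeta(\xi)=\Xi(\xi)-\Xi(\xi-\zeta),
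\]
and $E=(D\Theta)\circ\Xi=\adj D\Xi\in L^2$. Note that $\|W\|_1\le\|E\|_1\|\nabla K\|_1$. By linearity and density, for all smooth $F$,
\begin{equation}\label{limit}
 \frac d{dt}\int fF=\int f\,\nabla\cdot(\Sigma\nabla F)-\int f\,\nabla F\cdot W\ast f .
\end{equation}

\smallskip\noindent
\emph{The averaged kernel.} As $\Xi$ is a homeomorphism, $W$ is bounded away from $\zeta=0$. Near $0$ we have $W=c_0W_0+O(1)$, where, in terms of the lift of $\Xi$,
\[
 W_0(\zeta)=\int_{\T^2}E\,\frac{w_\zeta}{|w_\zeta|^2}\,d\xi .
\]
We check that $W_0$ is odd, that $|W_0(\zeta)|\lesssim1/|\zeta|$, and that $\zeta\cdot W_0(\zeta)\ge c$ for small $\zeta\ne0$.

The adjugate is linear on $2\times2$ matrices, so $E(\xi)-E(\xi-\zeta)=\adj Dw_\zeta(\xi)$. Hence
\[
 W_0(\zeta)+W_0(-\zeta)=\int\adj(Dw_\zeta)\frac{w_\zeta}{|w_\zeta|^2}\,d\xi=\int(\partial_2\arg w_\zeta,-\partial_1\arg w_\zeta)\,d\xi .
\]
The maps $w_\zeta:\T^2\to\R^2\setminus\{0\}$, for $\zeta\in\R^2\setminus\{0\}$, are all homotopic. For large $\zeta$ they are null-homotopic, since $w_\zeta=\zeta+O(1)$. So $\arg w_\zeta$ has a periodic branch, which lies in $H^1$, and the integral vanishes. Thus $W_0$ is odd.

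We use the pointwise inequality $|\Theta(x)-\Theta(x')|\lesssim|x-x'|\big(\mathcal M|D\Theta|(x)+\mathcal M|D\Theta|(x')\big)$, valid outside a null set for Sobolev maps (see~\cite{Haj}). It provides $G\in L^2(\T^2)$ with
\[
 \frac{|\zeta|}{|w_\zeta(\xi)|}\le G(\xi)+G(\xi-\zeta).
\]
Hence $|W_0(\zeta)|\lesssim1/|\zeta|$, and the functions $|\zeta||E|/|w_\zeta|$ are uniformly integrable in $\xi$.

Let $\zeta\to0$ along any sequence with $\zeta/|\zeta|\to e$. Then $w_\zeta/|\zeta|\to D\Xi\,e$ in $L^2$, and this limit is non-zero almost everywhere. Since $E\,D\Xi$ is the identity matrix, Vitali's theorem and Jensen's inequality give
\[
 \zeta\cdot W_0(\zeta)\to\int|D\Xi\,e|^{-2}\,d\xi\ge\|D\Xi\|_2^{-2}>0 .
\]

\smallskip\noindent
\emph{Conclusion.} Let $F$ be smooth, equal to $|y|^2$ near $0$ and positive elsewhere. Lemma~\ref{l:sym} applies to $W$ and $F$. So~\eqref{limit} gives~\eqref{virial} for $I=\int fF$, and $I(0)=\int\rho_0\phi$ with $\phi=F\circ\Theta$.
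\end{proof}

\section{Examples}\label{app:ex}

\begin{proposition}[Shear flows]
Let $u(x)=(v(x_d),0)$ with $v\in C^\infty(\T;\R^{d-1})$. Suppose that for each $n\in\Z^{d-1}\setminus\{0\}$ every level set of $n\cdot v$ has measure zero. Assume~\eqref{range}. If $\gamma>\sigma$, then $u$ prevents concentration. For $\beta\ge0$ this condition reads $\gamma>1+\beta$.

For the Keller--Segel kernel in any dimension, $u$ thus prevents concentration when $1<\gamma\le2$. When $\gamma<1$, there is a smooth datum which blows up for every $A$.
\end{proposition}
\begin{proof}
Expand an eigenfunction in Fourier series in $x_1,\dots,x_{d-1}$. The coefficients satisfy $(2\pi n\cdot v-\omega)\psi_n(x_d)=0$, so they vanish for $n\ne0$. Hence $\cA$-measurable functions depend only on $x_d$. If such an $f$ vanishes outside a set of measure $\delta\le\frac14$, each of its Fourier coefficients has square modulus at most $\delta\|f\|_2^2$. So at least half of $\|f\|_2^2$ comes from frequencies above $1/(8\delta)$. Therefore $\lambda_u(\delta)\gtrsim\delta^{-\gamma}$, and Theorem~\ref{thm:main} applies.

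The last claim is one-dimensional blowup, found on the line by Bournaveas and Calvez~\cite{BC}. On the torus, take $\rho_0$ of mass $M$, even in $x_d$ and independent of the other variables. The solution keeps these symmetries and does not depend on $A$. Put $\mu(s)=\int_{\{|x_d|<s\}}\rho$. Then $\partial_dK\ast\rho=\frac12\mu(s)-Ms$ at $x_d=s\in(0,\frac12)$. The function $\phi=\chi(|x_d|)$ is Lipschitz, so $\Lambda^\gamma\phi$ is bounded for $\gamma<1$. As in Case II above, $I=\int\rho\phi$ satisfies
\[
 I'\le CM-\int_0^{2s_0}\chi'\mu'\big(\tfrac12\mu-Ms\big)\,ds\le CM-\tfrac14M^2+CMI ,
\]
and Lemma~\ref{l:ode} applies.
\end{proof}

The hypothesis holds for the Kolmogorov flow $v=\cos2\pi x_2$ and for the helical flow $v=(\sin2\pi x_3,\cos2\pi x_3)$. We leave the endpoint $\gamma=1$ open.

\begin{proposition}[Flows with stagnation points]
Let $d=2$, $a=0$, $\gamma=2$, and let $u$ have at least one zero.
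\begin{enumerate}[(i)]
 \item If all zeros of $u$ are non-degenerate, then some smooth datum blows up for every $A$.
 \item If $u\not\equiv0$ is real-analytic, then $u$ prevents concentration if and only if it has no round vortex. In particular, for odd $j$ and $k$ the flow~\eqref{cell} prevents concentration if and only if $j\ne k$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) By the Poincar\'e--Hopf theorem some zero has index $+1$. It is a non-degenerate centre, so Proposition~\ref{prop:conc} applies.

(ii) We show that neither alternative of Lemma~\ref{l:struct} occurs. The second is excluded by the zero of $u$. In the first, analyticity makes $\Phi_T$ the identity on all of $\T^2$, so $u$ generates a non-trivial circle action. The fixed points of such an action are isolated and have index $+1$, which contradicts the Poincar\'e--Hopf theorem. So all $H^1$ eigenfunctions are first integrals, and Theorem~\ref{thm:2D} applies.

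The flow~\eqref{cell} has four zeros. In coordinates centred at each of them, $H-H(x_*)$ is a sum of a function of $x_1$ and a function of $x_2$, with leading terms $\pm c\,x_1^{k+1}$ and $\pm c'x_2^{j+1}$. All four sign combinations occur. If $j\ne k$, the first homogeneous Taylor polynomial is a single monomial and vanishes on an axis. If $j=k$, two of the zeros are round vortices.
\end{proof}

\end{document}
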